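\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{Conformal anomaly of fields of arbitrary spin in six dimensions and one-loop supergravity on $AdS_7\times S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a closed formula for all four anomaly coefficients $a,c_1,c_2,c_3$ of a $d=6$ conformal field of arbitrary dimension and spin, valid for a generic metric. For spin at most two it gives the logarithmic divergence of the standard $p$-form, spinor, gravitino and graviton determinants on any asymptotically hyperbolic Einstein 7-space. For higher spin it refers to a definite curvature coupling, specified by tractor Laplacians. The scalar, fermion and 2-form anomalies of hep-th/0001041 are special cases. We then express the complete anomaly of any unitary (1,0) multiplet through its superconformal index. As an application, we show that Kaluza--Klein level $p$ of $d=11$ supergravity on $S^4$ contributes $6p(p-1)+1$ times the anomaly of the free (2,0) tensor multiplet, separately for each of the four coefficients. No relation between conformal and 't~Hooft anomalies is assumed.
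\end{abstract}

\section{Introduction and summary}

The conformal anomaly is one of the few quantities through which the theory of $N$ coincident M5 branes can be compared with $d=11$ supergravity beyond the classical approximation. Up to total derivatives, which we always omit, it has the form \cite{DS}
\begin{equation}\label{anom}
(4\pi)^3\A=aE_6+c_1I_1+c_2I_2+c_3I_3 ,
\end{equation}
with the invariants defined in Appendix A. Bastianelli, Frolov and Tseytlin \cite{BFT} computed it for a scalar, a fermion and a 2-form. For the free (2,0) tensor multiplet they obtained
\begin{equation}\label{tens}
\A_{tens}:\qquad (a,c_1,c_2,c_3)=\left(-\tfrac{7}{1152},\,-\tfrac13,\,-\tfrac1{12},\,\tfrac1{36}\right),
\end{equation}
and they found that the classical supergravity values \cite{HS} are larger by $4N^3$ for $c_i$ and by $\frac{16}{7}N^3$ for $a$. At finite $N$ these factors become $4N^3-3N-1$ and $\frac{16}7N^3-\frac97N-1$ \cite{finiteN,BMT}. The last term should come from one loop in supergravity. To compute it one needs the analogue of \cite{BFT} for every field of the Kaluza--Klein (KK) tower, that is, for general representations $(\Delta;h)$ of $SO(2,6)$.

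Several parts of this problem have been solved. The coefficient $a$ is known for every $(\Delta;h)$ \cite{BMT}. For a Ricci-flat boundary, which detects two combinations of the four coefficients, multiplets of spin at most two were treated in \cite{MNU,LM1} by a functional Schr\"odinger prescription. These results were related to the superconformal index in \cite{LM2}, where one of the three (1,0) coefficients remained undetermined. All four coefficients are known for particular higher-derivative fields \cite{BT17} and for (2,0) conformal supergravity \cite{CKT}. They are also known for scalars, vectors and symmetric 2-tensors of general dimension \cite{BD,ABD22}, where the bulk computation assumes that the heat expansion terminates (``WKB exactness''). For symmetric tensors of higher spin that method gave different bulk and boundary answers \cite{ABD21}. The values of $c_i$ for a general KK level were inferred from 't~Hooft anomalies in \cite{BT15}.

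Here we obtain the general formula. Let $h=(h_1,h_2,h_3)$ be an $SO(6)$ highest weight, and put
\begin{equation}
\nu=\Delta-3,\qquad l=(h_1+2,\,h_2+1,\,h_3),\qquad M_{ijk}=\sum_m m_1^i\,m_2^j\,m_3^k .
\end{equation}
The sum runs over the weights of $h$ with multiplicity. Trailing zero indices are dropped, so that $M_0=\dim h$. The anomaly $\A(\nu;h)$ of a commuting field of dimension $6-\Delta$, whose kinetic operator has order $2\nu$, is given by
\begin{equation}\label{cs}
c_1=\gamma_1+96a+\tfrac23\beta,\qquad c_2=\gamma_2+24a-\tfrac16\beta,\qquad c_3=-8a-\tfrac16\beta ,
\end{equation}
where
\begin{align}
a&=-\frac{M_0}{34560}\int_0^\nu dv\,(v^2-l_1^2)(v^2-l_2^2)(v^2-l_3^2),\label{a}\\
\beta&=\nu^3\Big[\frac{M_0}{540}-\frac{M_2}{36}+\frac{M_4+3M_{22}}{72}\Big]\nonumber\\
&\quad+\nu\Big[-\frac{M_0}{280}+\frac{11M_2}{360}-\frac{M_4}{72}+\frac{M_{22}-M_{42}-3M_{222}}{24}\Big],\label{beta}\\
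\gamma_1&=\nu\Big[\frac{M_0}{1620}-\frac{M_6}{180}+\frac{M_{42}}{12}-\frac{M_{222}}{6}\Big],\label{g1}\\
\gamma_2&=\nu\Big[\frac{17M_0}{45360}-\frac{M_2}{90}+\frac{M_4+3M_{22}}{72}-\frac{M_6}{180}-\frac{M_{222}}{12}\Big].\label{g2}
\end{align}
Eq.~\eqref{a} is the formula of \cite{BMT}. Fermions carry an extra minus sign, and gauge modes are subtracted in the usual way. The dual bulk field with standard boundary conditions contributes $\delta\A=-\frac12\A$ to the anomaly of the boundary theory.

Summing over a unitary (1,0) multiplet, we find that the anomaly depends only on the index of the multiplet; the result is \eqref{susy}. For spin at most two it implies the relations between conformal and 't~Hooft anomalies of \cite{CDI,BT15,YZ}. For the KK multiplets it gives
\begin{equation}\label{level}
\delta\A_p=\big[6p(p-1)+1\big]\,\A_{tens}
\end{equation}
for a generic boundary metric, as predicted in \cite{BT15}. The regularized sum over $p\ge2$ is $-\A_{tens}$. We also obtain the complete order $N^0$ anomaly of M5 branes at an ADE singularity.

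The method avoids separating variables for fields with spin. We first consider a \emph{scalar} field with values in a finite-dimensional representation $T$ of the conformal group, coupled to the tractor connection \cite{BEG}. Its anomaly follows from the ordinary Seeley--DeWitt coefficients. We then show that these anomalies split, in exactly one way, into contributions of irreducible fields. Tractor descriptions of massive fields appear in \cite{GSW}, and tensoring with $T$ is the idea behind the translation principle \cite{ER}.

Three qualifications should be kept in mind. First, heat traces are understood as asymptotic series at small proper time, kept to all orders. Second, above spin two the coupling to curvature is a choice. Our formula then belongs to the coupling \eqref{DT}, and we do not claim that a gauge invariant higher spin action exists. Third, the sum over KK levels requires a regularization prescription, while \eqref{level} does not.

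Section 2 derives \eqref{cs}--\eqref{g2}, and Section 3 treats supermultiplets. Appendix A collects curvature identities, Appendix B computes the heat coefficients, and Appendix C rewrites the result as polynomials in $l$.

\section{Conformal anomaly of a general field}

As in \cite{BFT}, we keep only the parity-even part of the effective action. All representations in this section are therefore taken to be reflection invariant, and a chiral $h$ is assigned half the anomaly of $h\oplus\bar h$.

\subsection{Conformal anomaly from the bulk heat kernel}

Let $X$ be an Einstein 7-space with $R_{ab}=-6G_{ab}$ and $G=z^{-2}(dz^2+g+O(z^2))$ near a closed boundary $(M,g)$. Let $H+\nu^2$ be a covariant Laplace-type operator on $X$. We define $K(t)$ and $\A$ by
\begin{equation}\label{def}
\int_{z>\epsilon}\!\sqrt G\;\tr e^{-tH}(x,x)=K(t)\ln\frac1\epsilon+\dots,\qquad
\int_M\!\sqrt g\,\A=-\int_0^\infty\frac{dt}{t}\,e^{-t\nu^2}K(t).
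\end{equation}
Here $K$ is a series in $t^{j-7/2}$, $j\geq0$, and each power is integrated by analytic continuation. Thus $\A$ is a priori an infinite series in $\nu^7,\nu^5,\dots$. The action $\frac12\ln\det(H+\nu^2)$ contains the term $-\ln\frac1\epsilon\int\sqrt g\,\delta\A$ with $\delta\A=-\frac12\A$.

Each bulk heat coefficient is a constant plus terms at least quadratic in the Weyl tensor and its derivatives, all of which are $O(z^2)$. Its expansion through $z^6$ is therefore even in $z$, free of logarithms, and locally determined by $g$. It follows that each coefficient of $K$ is a conformally invariant integral of a local density \cite{HS,Albin}, and so has the form \eqref{anom} \cite{DS}. Covariant divergences in the bulk do not contribute to $K$.

The four integrals in \eqref{anom} remain independent on closed Einstein manifolds with $R_{ab}=5g_{ab}$ (Appendix A). It is thus enough to compute on such boundaries, as in \cite{BT17,BD}. There we write
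\begin{equation}\label{ein}
(4\pi)^3\A=-5760\,a+\beta\,C^2+\gamma_1I_1+\gamma_2I_2,\qquad C^2=C_{abcd}C^{abcd}.
\end{equation}
The identities \eqref{ids} convert these coefficients into \eqref{cs}.

\subsection{Conformal anomaly of a tractor field}

The cone $-d\rho^2+\rho^2G$ is Ricci flat. Its Levi-Civita connection, restricted to $\rho=1$, is the $so(1,7)$ tractor connection $\cD_a=\nabla_a+P_a$ on $X$. Here $P_a$ are the generators that mix the radial direction with the others. In a finite-dimensional representation $T$, with rotation generators $\Sigma^{ab}$, the curvature of $\cD$ is $F_{ab}=\frac12C_{abcd}\Sigma^{cd}$. We take
\begin{equation}\label{DT}
\Delta_T=-\cD^2-E,\qquad E=\tfrac14C_{abcd}\Sigma^{ab}\Sigma^{cd},
\end{equation}
and denote by $\A(\nu;T)$ the anomaly \eqref{def} for $H=\Delta_T-9$.

For an Einstein boundary, $G=dr^2+\sinh^2\!r\;g$. In the coordinates $\rho\cosh r$ and $\rho\sinh r$, the cone over $X$ is the product of a line and the cone over $M$. Hence $\cD$ is the pull-back of the analogous $so(7)$ connection on $M$. Conjugating by $\sinh^3r$ gives
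\begin{equation}\label{radial}
H=-\partial_r^2+U,\qquad U=\frac{Y}{\sinh^2r},\qquad Y=\big(-\cD^2-E\big)_M+6 .
\end{equation}
Since $Y$ commutes with $\partial_r$, the heat kernel at coincident $r$ has the one-dimensional expansion
\[
(4\pi t)^{-1/2}\,e^{-tU}\big(1-\tfrac16t^2U''+\tfrac1{12}t^3U'^2+\dots\big).
\]
Every term $t^nY^m$ in the bracket has $n\geq3m/2$, so only finitely many terms contribute to each order of the trace over $M$. That trace is evaluated with
\[
\Tr\,Y^me^{-sY}=(-\partial_s)^m\sum_j s^{-j}\int_M b_{d-2j}(Y),\qquad s=t/\sinh^2r .
\]
The resulting coefficient of $\int b_{d-2j}$ is $O(e^{2jr})$, and it does not depend on $d$, $M$ or $Y$. The logarithm in \eqref{def} is the $r$-independent term at large $r$, so only $j\ge0$ contributes:
\begin{equation}\label{univ}
\A=\sum_{j=0}^{d/2}q_j(\nu)\,b_{d-2j}(Y).
\end{equation}
The functions $q_j$ are the same for every operator of the form $-\partial_r^2+Y/\sinh^2r$ with $d$ even.

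The coefficient $b_d$ arises only from $m=0$, which gives $q_0=\nu$. To find $q_1$, take a scalar on $H^3$, with $M=S^2$ and $Y=-\nabla^2$. The constant term of $4\pi\sinh^2r$ is $-2\pi$, so $K=-2\pi(4\pi t)^{-3/2}$ and $\int\A=\nu^3/3$. Since $\int b_0=1$ and $\int b_2=\frac13$, we get $q_1=\frac13\nu(\nu^2-1)$.

In $d=6$, $b_0$ and $b_2$ do not contain the Weyl tensor, because $\tr E=0$. We therefore do not need $q_2$ and $q_3$ separately, as the Weyl-independent part of \eqref{univ} can be read off from $H^7$. There the diagonal kernel per component is $(4\pi t)^{-7/2}(1+2t+\frac{16}{15}t^2)$, and the constant term of $\sinh^6r$ is $-\frac5{16}$. Inserting also $b_4$ and $b_6$ from Appendix B, we obtain
\begin{align}
a(T)&=-\frac{M_0}{5760}\Big(\frac{\nu^7}{42}-\frac{\nu^5}{6}+\frac{2\nu^3}{9}\Big),\label{aT}\\
\beta(T)&=\nu^3\Big[\frac{M_0}{540}-\frac{M_2}{36}+\frac{M_4+3M_{22}}{72}\Big]
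+\nu\Big[-\frac{M_0}{280}+\frac{13M_2}{360}-\frac{M_4+3M_{22}}{72}\Big],\label{bT}
\end{align}
while $\gamma_1(T)$ and $\gamma_2(T)$ are given by \eqref{g1} and \eqref{g2}. In these formulas the moments are those of $T$ restricted to $so(6)$. In particular, the series $K(t)$ terminates for every boundary metric.

\subsection{Conformal anomaly of an irreducible field}

Under $so(1,1)\oplus so(6)$ the representation $T$ splits into components $(w,h)$, where $w$ is the dilatation weight. On $H^7$ the tractor field is equivalent to the collection of fields $(\Delta+w;h)$. This suggests the requirement
\begin{equation}\label{transl}
\A(\nu;T)=\sum_{(w,h)\subset T}\A(\nu+w;h)\qquad\text{for all }T .
\end{equation}
This system is overdetermined. We now show that \emph{it has exactly one solution polynomial in $\nu$, namely \eqref{cs}--\eqref{g2}.}

For uniqueness, take $T$ with highest weight $(h_1,h_2,|h_3|,0)$, or $(h_1,h_2,|h_3|,\pm\frac12)$ for spinors. By the branching rules $T$ contains $h$, with multiplicities $n_w\geq0$ that are not all zero. Its other components, apart from $\bar h$, have smaller Casimir. The map $f(\nu)\mapsto\sum_wn_wf(\nu+w)$ multiplies the leading coefficient by $\sum n_w>0$. It is therefore injective on polynomials, and also on Laurent series in $1/\nu$. Induction on the Casimir proves uniqueness in both classes.

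For existence, write the $so(6)$ character as a power series,
\[
\chi_h(x)=\sum_me^{m\cdot x}=\Phi_h(s_1,s_2,s_3),\qquad s_k=x_1^{2k}+x_2^{2k}+x_3^{2k}.
\]
Explicitly,
\begin{align}
\Phi_h={}&M_0+\tfrac12M_2s_1+\tfrac1{24}\big[M_4s_2+3M_{22}(s_1^2-s_2)\big]\nonumber\\
&+\tfrac1{720}\big[M_6s_3+15M_{42}(s_1s_2-s_3)+15M_{222}(s_1^3-3s_1s_2+2s_3)\big]+\dots\label{Phi}
\end{align}
The result of Section 2.2 has the form $\A(\nu;T)={\cal L}[\Phi_T]$, where $\cal L$ is linear and takes values in polynomials in $\nu$. By inspection, a term of degree $2m$ in $x$ is sent to a polynomial of degree at most $7-2m$, and to zero if $m>3$. Extend $\cal L$ to series in $x$ and one more variable $y$, by letting $y$ act as $\partial_\nu$. Then $\cal L$ annihilates all terms of total degree 8 or more. Define
\begin{equation}\label{desc}
\A(\nu;h)={\cal L}\big[\Phi_h(s_1-y^2,\,s_2-y^4,\,s_3-y^6)\big].
\end{equation}
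The full character of $T$ is symmetric in $y^2,x_1^2,x_2^2,x_3^2$. Below degree 8 it is therefore a function of their first three power sums:
\[
\sum_{(w,h)\subset T}e^{wy}\,\Phi_h(s_1,s_2,s_3)=\Phi_T(s_1+y^2,\,s_2+y^4,\,s_3+y^6)+(\text{degree}\geq8).
\]
Substitute $s_k\to s_k-y^{2k}$, which preserves degrees, and apply $\cal L$. The remainder drops out, $e^{wy}$ shifts $\nu$ by $w$, and we obtain \eqref{transl}.

It remains to evaluate \eqref{desc}. The coefficients $\gamma_i(T)$ are linear in $\nu$, so they are unchanged. In $\beta(T)$ only the order $y^2$ matters. To that order the substitution in \eqref{Phi} is
\[
(M_0,M_2,M_4,M_{22})\ \to\ (M_0,M_2,M_4,M_{22})-\tfrac12y^2\,(M_2,M_{22},M_{42},M_{222}).
\]
This adds to \eqref{bT} the term $-3\nu\big[\frac1{540}M_2-\frac1{36}M_{22}+\frac1{72}(M_{42}+3M_{222})\big]$, and the sum is \eqref{beta}.

Finally, $D(\nu;h)=M_0\prod_i(\nu^2-l_i^2)$ is proportional to the Weyl dimension polynomial of $so(8)$. The tensor product rule gives $\sum_{(w,h)}D(\nu+w;h)=\dim T\cdot D(\nu;{\bf1})$. By \eqref{aT}, the function $-D/34560$ then solves the $\nu$-derivative of \eqref{transl} for $a$. Uniqueness, together with the fact that \eqref{desc} is odd in $\nu$, gives \eqref{a}.

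\subsection{Fields of spin at most two}

We now show that $\A(\nu;h)$ is the anomaly of the usual supergravity determinants. The bulk fields and their transverse modes are
\[
\begin{array}{c|ccccccc}
V&\Lambda^0&\Lambda^1&\Lambda^2&\Lambda^3&\text{graviton}&\text{spinor}&\text{gravitino}\\ \hline
h&{\bf1}&{\bf6}&{\bf15}&{\bf10}+\overline{\bf10}&{\bf20}'&{\bf4}+\bar{\bf4}&{\bf20}+\overline{\bf20}
\end{array}
\]
with the graviton traceless and the gravitino $\gamma$-traceless. ``Spin at most two'' will always refer to this list. Let $\Delta_L=-\nabla^2-\frac14R_{abcd}\Sigma^{ab}\Sigma^{cd}$ be the Lichnerowicz operator. On transverse modes the standard kinetic operator, squared if it is of first order, is
\begin{equation}\label{kin}
H_h+\nu^2,\qquad H_h=\Delta_L+C_h-9,\qquad C_h=l_1^2+l_2^2+l_3^2-5 .
\end{equation}
The transverse trace $\Tr_h$ of a function of $\Delta_L$ is defined recursively by $\Tr_V=\sum_{h\subset V}\Tr_h$, which subtracts the longitudinal modes. Let $K_h$ and $\A_\perp(\nu;h)$ be the corresponding quantities \eqref{def}. We claim that $\A_\perp(\nu;h)=\A(\nu;h)$.

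Let $T$ be a $p$-form with $p\le3$, a traceless symmetric 2-tensor, a spinor or a $\gamma$-traceless vector-spinor of $so(1,7)$. In the last two cases we include both chiralities. Then $T$ decomposes into bundles $V$ from the list, and
\[
\Delta_T=\Delta_L-\Theta,\qquad \Theta=2P^a\nabla_a+(\text{a constant on each }V).
\]
The blocks of $P^a\nabla_a$ are multiples of $d$, $\delta$, the traceless symmetrized gradient $S$, the Dirac operator ${\sf D}$, the twistor operator ${\sf T}$, the Rarita--Schwinger operator ${\sf Q}$, and their adjoints. On an Einstein space these operators intertwine $\Delta_L$ and have the following properties \cite{Lich,HSem}:
\begin{itemize}
\item $d^2=0$ and $d\delta+\delta d=\Delta_L$;
\item $S^\dagger S$ on vectors is a linear combination of $\Delta_L$, $d\delta$ and the scalar curvature $R$;
\item ${\sf D}^2$ and ${\sf T}^\dagger{\sf T}$ are linear combinations of $\Delta_L$ and $R$;
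\item ${\sf Q}{\sf T}\propto{\sf T}{\sf D}$, and ${\sf Q}^2$ is a linear combination of $\Delta_L$, ${\sf T}{\sf T}^\dagger$ and $R$.
\end{itemize}
None of these relations contains the Weyl tensor.

Since $[\Theta,\Delta_L]=0$, we can expand $e^{-t\Delta_T}=\sum_k\frac{t^k}{k!}\Theta^ke^{-t\Delta_L}$. The operator $\Theta$ is of first order, so each power of $t$ in the trace receives finitely many terms. The local trace is cyclic up to covariant divergences, which do not affect $K$. Cyclicity and the relations above remove the first-order factors from $\Theta^k$ two at a time. Terms with an odd number of such factors are either off-diagonal or cancel between the two chiralities. Hence
\begin{equation}\label{red}
\Tr_T\,\Theta^ke^{-t\Delta_L}=\sum_h\Tr_h\,\varphi_{k,h}(\Delta_L)\,e^{-t\Delta_L},
\end{equation}
where the polynomials $\varphi_{k,h}$ depend on the space only through the constant $\kappa$ in $R_{ab}=6\kappa G_{ab}$. That dependence is fixed by scaling.

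We can thus determine $\varphi_{k,h}$ on the unit $S^7$, where \eqref{red} holds on each $SO(8)$ isotypic component separately. There the tractor bundle is trivial, and $\Delta_T$ is the scalar Laplacian on $L^2(S^7)\otimes T$. For large $n$,
\[
(n,0,0,0)\otimes T=\bigoplus_{(w,h)\subset T}(n+w,h).
\]
On the summand $(n+w,h)$ we have $\Delta_T+9=(n+3)^2$ and $\Delta_L+9-C_h=(n+w+3)^2$. Restoring $\kappa$, the eigenvalues of $\Delta_T+9\kappa$ are $(\mu-w\sqrt\kappa)^2$, with $\mu^2=\Delta_L+\kappa(9-C_h)$. For $\kappa=-1$ we conclude that, on any Einstein space,
\begin{equation}\label{shift}
\Tr_T\,e^{-t(\Delta_T-9)}=\sum_{(w,h)\subset T}\Tr_h\,e^{-t(\mu-iw)^2},\qquad \mu^2=H_h .
\end{equation}
Only even powers of $\mu$ occur on the right, because $w$ and $-w$ appear together.

Now write each heat series as $K(t)=\int d\mu\,\varrho(\mu)e^{-t\mu^2}$, where $\varrho$ is a series in $\mu^6,\mu^4,\dots$ and the contour passes above the origin. Term by term, \eqref{def} gives $\partial_\nu\int\A=2\pi\varrho(i\nu)$. A shift of the contour in \eqref{shift} gives $\varrho_T(\mu)=\sum\varrho_h(\mu+iw)$. Since the anomalies are odd in $\nu$, it follows that $\A_\perp$ satisfies \eqref{transl} for the chosen $T$, as a Laurent series in $1/\nu$. These are exactly the $T$ used in the uniqueness argument for spin at most two. Therefore $\A_\perp=\A$. This also proves that $K_h(t)$ terminates, as was assumed in \cite{BD,ABD22} for the fields studied there.

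Writing $\beta=\beta_3\nu^3+\beta_1\nu$ and using the moments listed in Appendix B, we find
\[
\begin{array}{c|ccccccc}
h&{\bf1}&{\bf4}&{\bf6}&{\bf10}&{\bf15}&{\bf20}&{\bf20}'\\ \hline
7!\,\beta_3&\frac{28}3&-\frac{98}3&-84&\frac{1540}3&420&\frac{2870}3&\frac{4760}3\\
7!\,\beta_1&-18&\frac{129}2&60&-2196&402&-\frac{2211}2&-696\\
7!\,\gamma_1/\nu&\frac{28}9&-\frac{140}9&-\frac{112}3&-\frac{16352}9&\frac{4508}3&-\frac{2716}9&-\frac{18592}9\\
7!\,\gamma_2/\nu&\frac{17}9&-\frac{58}9&-\frac{50}3&-\frac{8146}9&\frac{2269}3&-\frac{1298}9&-\frac{9236}9
\end{array}
\]
The last two rows agree with the Ricci-flat coefficients of \cite{LM1}, and the columns ${\bf6}$ and ${\bf20}'$ agree with \cite{ABD22}. The real scalar, the Dirac fermion and the non-chiral 2-form correspond to
\[
\A(1;{\bf1}),\qquad -4\A(\tfrac12;{\bf4}),\qquad \A(1;{\bf15})-\A(2;{\bf6})+\A(3;{\bf1}).
\]
For $7!\,(a,c_1,c_2,c_3)$ these give
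\[
\big(-\tfrac5{72},-\tfrac{28}3,\tfrac53,2\big),\qquad
\big(-\tfrac{191}{72},-\tfrac{896}3,-32,40\big),\qquad
\big(-\tfrac{221}4,-\tfrac{8008}3,-\tfrac{2378}3,180\big),
\]
which are the three results of \cite{BFT}. The fermion and 2-form values did not enter our derivation.

\section{Conformal anomaly of superconformal multiplets}

\subsection{The anomaly in terms of the character}

A finite collection of conformal fields with $SU(2)_R$ quantum numbers is encoded in
\begin{equation}
Z(y,x,u)=\sum\pm\,e^{\nu y}\chi_h(x)\chi_R(u),\qquad {\cal F}=JZ,\qquad
J=\prod_{i=1}^3\frac{y^2-x_i^2}{2\cosh y-2\cosh x_i}.
\end{equation}
The signs account for statistics and for the subtraction of null states. Chiral $h$ are now kept as they are, and the $SU(2)_R$ doublet has $\chi_R=2\cosh u$. The supercharacter, including descendants, is ${\cal F}/\prod_i(y^2-x_i^2)$.

Let $f^n_{ijk}$ be the coefficient of $y^nx_1^ix_2^jx_3^k$ in $\cal F$ at $u=0$. The sum $\sum\pm\nu^nM_{ijk}$ is $n!\,i!\,j!\,k!$ times the corresponding coefficient of ${\cal F}/J$, and
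\[
-\ln J=\frac{3y^2+s_1}{12}-\frac{3y^4+6y^2s_1+s_2}{1440}+\frac{3y^6+15y^4s_1+15y^2s_2+s_3}{90720}+\dots
\]
It is useful to introduce
\begin{equation}\label{Om}
\Omega(h)=M_6+15M_{42}-5M_4-15M_{22}+4M_2,\qquad \omega=\sum\pm\,\nu\,\Omega(h).
\end{equation}
By the table in Appendix B, $\Omega$ vanishes for spin at most two. It does not vanish in general; for example, $\Omega(3,0,0)=1440$. Substituting the expansion of $J$ into \eqref{beta}--\eqref{g2} gives for the whole collection
\begin{align}
\gamma_1&=-4f^1_6+4f^1_{42}-\tfrac43f^1_{222}+\tfrac{13}{22680}f^1_0,\nonumber\\
\gamma_2&=\tfrac12\gamma_1+\tfrac1{15120}f^1_0-\tfrac1{360}\omega,\label{char}\\
\beta&=2f^3_4+f^3_{22}+2f^1_6-f^1_{222}-\tfrac1{240}(f^3_0+f^1_2)+\tfrac1{3024}f^1_0-\tfrac1{360}\omega .\nonumber
\end{align}
For $a$ we use \eqref{desc} directly. At $s_k=-y^{2k}$ one has $J=1-\frac16y^2+\frac1{90}y^4+O(y^8)$. The bracket in \eqref{aT} is then $120$ times the coefficient of $y^7$ in $Je^{\nu y}$, so that
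\begin{equation}\label{achar}
a=-\tfrac1{48}\big(f^7_0-f^5_2-f^3_4+f^3_{22}-f^1_6+2f^1_{42}-f^1_{222}\big).
\end{equation}
This is the one-particle form of the formula for $a$ found in \cite{Adv}. Eqs.~\eqref{char} are its type B counterparts for free fields.

\subsection{Conformal anomaly of a (1,0) multiplet}

Introduce the variables
\[
\xi_{1,2}=\tfrac12\big(y+x_1\pm(x_2+x_3)\big),\qquad \xi_{3,4}=\tfrac12\big(y-x_1\pm(x_2-x_3)\big).
\]
The supercharges have weights $\xi_\alpha\pm u$, and the translations have weights $\xi_\alpha+\xi_\beta$ with $\alpha<\beta$. For a unitary multiplet, $\cal F$ is symmetric in the $\xi_\alpha$ and even in $u$. At $\xi_4=u$ one supercharge commutes with the weight in the trace. The supercharacter then becomes the superconformal index ${\cal I}(\xi_1,\xi_2,\xi_3)$, which is independent of $u$ \cite{BBMR}. Thus
\begin{equation}\label{cancel}
{\cal F}\big|_{\xi_4=u}={\cal G}\prod_{\alpha=1}^3(\xi_\alpha+u),\qquad
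{\cal G}={\cal I}\prod_{\alpha<\beta\le3}(\xi_\alpha+\xi_\beta),
\end{equation}
and $\cal G$ is a symmetric power series in $\xi_1,\xi_2,\xi_3$. We write its quartic part as
\begin{equation}\label{G4}
{\cal G}_4=k_1\pi_2^2+k_2\pi_4+k_3\tau^2\pi_2+k_4\tau^4,\qquad \pi_n=\xi_1^n+\xi_2^n+\xi_3^n,\quad\tau=\pi_1 .
\end{equation}

Eq.~\eqref{cancel} determines the homogeneous parts ${\cal F}_n$ for all $n\le7$. Indeed, the difference of two solutions vanishes on the eight planes $\xi_\alpha=\pm u$, and so is divisible by a polynomial of degree 8. It is therefore enough to exhibit one solution. Let $\sigma_j$ be the elementary symmetric polynomials of $\xi_1,\dots,\xi_4$, and put
\[
\Pi_n=\sum_{\alpha=1}^4\xi_\alpha^n-u^n,\qquad
S_n=\frac{(\sigma_1-u)^n\prod_{\alpha=1}^4(\xi_\alpha+u)-(\sigma_1+u)^n\prod_{\alpha=1}^4(\xi_\alpha-u)}{2u}.
\]
At $\xi_4=u$ these reduce to $\pi_n$ and $\tau^n\prod_{\alpha\le3}(\xi_\alpha+u)$. Hence
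\begin{equation}\label{F7}
{\cal F}_1=0,\qquad {\cal F}_3={\cal G}_0S_0,\qquad {\cal F}_7=(k_1\Pi_2^2+k_2\Pi_4)S_0+k_3\Pi_2S_2+k_4S_4 .
\end{equation}
At $u=0$ we have $S_n=\sigma_1^n\sigma_3-n\sigma_1^{n-1}\sigma_4$, $\sigma_1=2y$, $\Pi_2=y^2+s_1$, and
\begin{align*}
\sigma_3&=\tfrac12y(y^2-s_1)+x_1x_2x_3,\\
\sigma_4&=\tfrac1{16}(y^4-2y^2s_1+2s_2-s_1^2)+\tfrac12y\,x_1x_2x_3,\\
\Pi_4&=\tfrac14(y^4+6y^2s_1+3s_1^2-2s_2)+6y\,x_1x_2x_3 .
\end{align*}
It follows that $f^1_0=0$ and $f^3_0+f^1_2=0$. The remaining coefficients in \eqref{char} and \eqref{achar} are the following linear combinations of the $k_i$:
\[
\begin{array}{c|ccccccc}
&f^7_0&f^5_2&f^3_4&f^3_{22}&f^1_6&f^1_{42}&f^1_{222}\\ \hline
k_1&\frac12&\frac12&-\frac12&-1&-\frac12&-\frac32&-3\\
k_2&\frac18&\frac58&-\frac58&-\frac34&-\frac18&-\frac78&\frac{15}4\\
k_3&\frac74&\frac14&-\frac74&-\frac52&-\frac14&\frac14&\frac32\\
k_4&6&-4&-2&4&0&0&0
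\end{array}
\]
We get $\gamma_1=-8k_2$, $\gamma_2=-4k_2-\frac{\omega}{360}$ and $\beta=-6k_2-8k_3-\frac\omega{360}$. The anomaly of any unitary (1,0) multiplet is therefore
\begin{equation}\label{susy}
\begin{aligned}
a&=\tfrac18k_2-\tfrac13k_4, & c_1&=-32k_4-\tfrac{16}3k_3-\tfrac1{540}\omega,\\
c_2&=-8k_4+\tfrac43k_3-\tfrac1{432}\omega,\qquad & c_3&=\tfrac83k_4+\tfrac43k_3+\tfrac1{2160}\omega .
\end{aligned}
\end{equation}
The number $\omega$ depends only on the ${\cal F}_n$ with $n\le7$, so it too is fixed by the index. In particular, long multiplets of any spin have no anomaly.

Eq.~\eqref{susy} gives $c_1-2c_2+6c_3=\omega/180$. The (1,0) constraint $c_1-2c_2+6c_3=0$ thus holds for every multiplet of spin at most two. For higher spin, the coupling \eqref{DT} respects it exactly when $\omega=0$. In that case we can write $c_1=96(c+c')$, $c_2=24(c-c')$ and $c_3=-8(c+3c')$, with
\begin{equation}\label{cc}
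c=-\tfrac13k_4,\qquad c'=-\tfrac1{18}k_3 .
\end{equation}
The second formula supplies the coefficient left open in \cite{LM1,LM2}.

The same polynomial ${\cal F}_7$ contains the chiral anomalies. The index density of the chiral fields in the multiplet is the quartic part of
\[
\prod_i\frac{x_i/2}{\sinh(x_i/2)}\;\cdot\;\frac{Z(0,x,u)-Z(0,-x,u)}{2\prod_i2\sinh(x_i/2)} ,
\]
which equals ${\cal F}_7(0,x,u)/x_1x_2x_3$. Write it as $\frac1{24}(t_1c_R^2+t_2c_Rp_1+t_3p_1^2+t_4p_2)$, where $c_R=-u^2$, $p_1=s_1$ and $p_2=\frac12(s_1^2-s_2)$. At $y=0$ one has $S_n=u^nx_1x_2x_3$ for even $n$, so \eqref{F7} gives
\[
t_1=24(k_1-k_2-k_3+k_4),\quad t_2=24(2k_1-k_3),\quad t_3=24k_1+6k_2,\quad t_4=24k_2 .
\]
For $\omega=0$, eliminating the $k_i$ yields
\begin{equation}\label{CDI}
a=-\tfrac1{72}\big(t_1-t_2+t_3+\tfrac38t_4\big),\qquad c-a=-\tfrac1{192}t_4,\qquad c'=\tfrac1{432}\big(t_2-2t_3+\tfrac12t_4\big).
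\end{equation}
These are the relations of \cite{CDI,BT15,YZ}, obtained here from the determinants. That the quartic term of the index encodes the anomaly polynomial is familiar from the supersymmetric Casimir energy \cite{BBK}.

\subsection{Conformal anomaly of the Kaluza--Klein tower}

The product $X\times S^4$ solves $d=11$ supergravity for any Einstein $X$. We take its fluctuations to be the KK fields of \cite{KK}, with the standard kinetic operators \eqref{kin}. They form half-BPS (2,0) multiplets labelled by $p\geq2$, all of spin at most two. The index of level $p$ is \cite{BBMR}
\begin{equation}\label{Ip}
{\cal I}_p=\frac{e^{p\tau}\sum_{j=0}^3(-1)^j\,\varepsilon_j\,d_{p-j}}{\prod_{\alpha<\beta\le3}(1-e^{\xi_\alpha+\xi_\beta})}.
\end{equation}
Here $\varepsilon_j$ are the elementary symmetric polynomials of $e^{\xi_1},e^{\xi_2},e^{\xi_3}$. The number $d_m=m+1$ is the dimension of the spin $m/2$ representation of the $SU(2)_L\subset SO(5)$ that commutes with $SU(2)_R$. For $p=1$ the same formula is the index of the free tensor multiplet.

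With $n=p-\frac12$, the function $\cal G$ of level $p$ is
\[
{\cal G}^{(p)}=e^{n\tau}\Big(n-\frac12\sum_\alpha\coth\frac{\xi_\alpha}2\Big)\prod_\alpha2\sinh\frac{\xi_\alpha}2\;\prod_{\alpha<\beta}\frac{\xi_\alpha+\xi_\beta}{2\sinh\frac12(\xi_\alpha+\xi_\beta)} ,
\]
where $\alpha,\beta\le3$. Its quartic part is
\[
\Big(n^2-\frac1{12}\Big)\Big(\tau\,\xi_1\xi_2\xi_3-\frac{\tau^2}2\sum_{\alpha<\beta}\xi_\alpha\xi_\beta\Big)
=\frac{6p(p-1)+1}{48}\,\big(2\pi_4-\pi_2^2-\tau^4\big).
\]
Inserting this in \eqref{susy} with $\omega=0$, and multiplying by $-\frac12$, gives $6p(p-1)+1$ times the values \eqref{tens}. This proves \eqref{level}.

The level $p=2$ can also be summed directly from the table in Section 2.4. Its scalars, spinors, 3-forms, vectors, gravitini and graviton give, in this order and with gauge modes subtracted,
\[
7!\,\beta=-\tfrac{364}3+216-\tfrac{4280}3-7500-53436+45888=-26\cdot630 .
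\]
Since $7!\,\beta_{tens}=630$, this agrees with \eqref{level}. It also agrees with the cancellation of anomalies between (2,0) conformal supergravity and 26 tensor multiplets \cite{BT15,CKT}.

To sum over levels, we insert $e^{-\eta(p-1/2)}$ and keep the constant term as $\eta\to0$. We can treat at the same time the orbifolds $S^4/\Gamma$ with finite $\Gamma\subset SU(2)_L$. For these, $d_m$ in \eqref{Ip} is the number of $\Gamma$-invariants. By the $SU(2)$ character formula it is a quasi-polynomial in $m$ with $d_{-m-2}=-d_m$. This implies ${\cal G}^{(1-p)}(-\xi)={\cal G}^{(p)}(\xi)$, so $\delta\A_p$ is a quasi-polynomial invariant under $p\to1-p$.

For any quasi-polynomial, the generating functions over $p\geq1$ and over $p\le0$ add up to zero as rational functions. Hence $\sum_{p\geq1}\delta\A_p\,e^{-\eta(p-1/2)}$ is odd in $\eta$ and has no constant term. We conclude that
\begin{equation}\label{sum}
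\sum_{p\geq2}\delta\A_p=-\,\delta\A_1 .
\end{equation}
For trivial $\Gamma$ the right-hand side is $-\A_{tens}$. This is the order $N^0$ term quoted in the Introduction, now for all four coefficients.

For nontrivial $\Gamma$ we have $d_1=0$, so level 1 reduces to a (1,0) tensor multiplet. In addition, each of the two fixed points on $S^4$ carries a $d=7$ vector multiplet of the ADE group $G_\Gamma$. Its index per generator is $e^{2\tau}/\prod(1-e^{\xi_\alpha+\xi_\beta})$, for which $(k_2,k_3,k_4)=(\frac1{1440},\frac{13}{720},-\frac{31}{1440})$. The total one-loop anomaly is
\begin{equation}
\delta\A=-\A^{(1,0)}_{tens}-\dim G_\Gamma\;\A_{vec},\qquad
\A_{vec}:\quad(a,c_1,c_2,c_3)=\big(\tfrac{251}{34560},\tfrac{16}{27},\tfrac{53}{270},-\tfrac1{30}\big).
\end{equation}
The order $N^0$ term in the anomaly polynomial of $N$ M5 branes on $\mathbb C^2/\Gamma$ is minus that of one tensor and $\dim G_\Gamma$ vector multiplets \cite{OSTY}. Through \eqref{CDI} the two results agree in all four coefficients.

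\appendix

\section{Conventions, invariants and identities}

We follow the conventions of \cite{BFT}:
\begin{gather*}
E_6=-\epsilon_6\epsilon_6RRR,\qquad I_1=C_{amnb}C^{mijn}C_i{}^{ab}{}_j,\qquad I_2=C_{ab}{}^{mn}C_{mn}{}^{ij}C_{ij}{}^{ab},\\
I_3=C_{mabc}\big(\nabla^2\delta^m_n+4R^m_n-\tfrac65R\,\delta^m_n\big)C^{nabc}+\text{total derivative}.
\end{gather*}
In the vector representation $(\Sigma^{ab})_{cd}=\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$. For $R_{ab}=5g_{ab}$, the identities in Appendix A of \cite{BFT} reduce, up to total derivatives, to
\begin{equation}\label{ids}
\begin{gathered}
(\nabla C)^2=I_2-4I_1-10C^2,\qquad I_3=4I_1-I_2-6C^2,\\
E_6=-5760-48C^2-64I_1-32I_2 .
\end{gathered}
\end{equation}

The integrals of $1,C^2,I_2$ and $(\nabla C)^2$ are linearly independent on such manifolds. On $S^6$, $S^3\times S^3$ and $(S^2)^3$ one has $\nabla C=0$, with $(C^2,I_2)=(0,0)$, $(90,90)$ and $(240,1440)$ respectively. The nearly K\"ahler Einstein metric on $S^3\times S^3$ has $\nabla C\ne0$. By \eqref{ids}, the integrals of $E_6,I_1,I_2,I_3$ are then independent as well.

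\section{Heat coefficients of the tractor Laplacian}

We use Gilkey's formula \cite{Gil} in the form given in Appendix B of \cite{BFT}:
\[
(4\pi)^3b_4=\tr\big(\alpha_4+\tfrac12\alpha_2^2\big),\qquad (4\pi)^3b_6=\tr\big(\alpha_6+\alpha_2\alpha_4+\tfrac16\alpha_2^3\big).
\]
For the operator $Y$ in \eqref{radial} we have $\cD^aF_{ab}=0$. Dropping total derivatives in $\alpha_6$,
\begin{align*}
\alpha_2&=E-1,\qquad \alpha_4=\tfrac16\cD^2E+\tfrac1{180}C^2-\tfrac12+\tfrac1{12}F_{ab}F_{ab},\\
\alpha_6&=\tfrac1{7!}\big(-1280+\tfrac{58}3C^2+\tfrac{28}9I_1+\tfrac{17}9I_2\big)\\
&\quad+\tfrac1{360}\big[-4(\cD F)^2-12F_{ab}F_{bc}F_{ca}+6C_{abcd}F_{ab}F_{cd}-8F_{ab}F_{ab}+30(\cD E)^2\big].
\end{align*}
The traces that contain only $F$ are $M_2/2$ times their values in the vector representation:
\[
\tr F_{ab}F_{cd}=-\tfrac12M_2\,C_{abmn}C_{cdmn},\qquad \tr F_{ab}F_{bc}F_{ca}=-\tfrac12M_2I_1 .
\]
Weyl tensors form an irreducible representation of $so(8)$. Schur's lemma therefore gives, with a single constant $e$,
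\[
\tr E=0,\qquad \tr E^2=eC^2,\qquad \tr EF_{ab}F_{ab}=eI_2 .
\]
We also write $\tr E^3=g_1I_1+g_2I_2$.

In $\cD F$ and $\cD E$, the commutator with $P_a$ turns one gauge index into the radial direction of the cone. The resulting terms are orthogonal to each other and to $\nabla C$, and each has squared norm $C^2$. Since $F$ has two gauge indices and $E$ has four,
\[
\tr(\cD F)^2=-\tfrac12M_2\big[(\nabla C)^2+2C^2\big],\qquad \tr(\cD E)^2=e\big[(\nabla C)^2+4C^2\big].
\]
The Weyl-dependent parts of the heat coefficients are then
\begin{align}
(4\pi)^3b_4&=\lambda\,C^2,\qquad \lambda=\tfrac1{180}M_0-\tfrac1{24}M_2+\tfrac12e,\nonumber\\
(4\pi)^3b_6&=\big(\tfrac{29}{7560}M_0-\tfrac1{30}M_2+\tfrac12e-\lambda\big)C^2
+\big(\tfrac1{1620}M_0-\tfrac1{180}M_2+\tfrac16g_1+\tfrac13e\big)I_1\nonumber\\
&\quad+\big(\tfrac{17}{45360}M_0-\tfrac1{360}M_2+\tfrac16g_2\big)I_2 .\label{b46}
\end{align}

The numbers $e,g_1,g_2$ are traces of invariant elements of degree at most six in the enveloping algebra of $so(6)$. They are thus universal linear combinations of the seven moments in \eqref{Phi}. We fix them with two test tensors.

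The first is a self-dual four-dimensional Weyl tensor with $C^2=96$, $I_1=192$ and $I_2=-384$. For it $E=4(3J_3^2-\vec J^{\,2})$, where $J_3=\frac12(m_1+m_2)$. Summing over $SU(2)$ multiplets gives
\[
\tr E^2=16\,\tr(4J_3^4-J_3^2),\qquad \tr E^3=\tfrac{64}5\,\tr(16J_3^6-40J_3^4+9J_3^2).
\]
Here $\tr J_3^2=\frac12M_2$, $\tr J_3^4=\frac18(M_4+3M_{22})$ and $\tr J_3^6=\frac1{32}(M_6+15M_{42})$. Therefore
\begin{equation}
e=\tfrac1{12}(M_4+3M_{22}-M_2),\qquad g_1-2g_2=\tfrac1{30}(M_6+15M_{42}-10M_4-30M_{22}+9M_2).
\end{equation}

The second is the Weyl tensor of $(S^2)^3$, with $I_1=-240$ and $I_2=1440$. On a weight $m$ of an irreducible $h$ it gives $E=C_h-5|m|^2$. Hence $6g_2-g_1=\frac1{240}\sum_m(C_h-5|m|^2)^3$, with the values
\[
\begin{array}{c|ccccccc|c}
h&M_0&M_2&M_4&M_{22}&M_6&M_{42}&M_{222}&6g_2-g_1\\ \hline
(0,0,0)&1&0&0&0&0&0&0&0\\
(\frac12,\frac12,\frac12)&4&1&\frac14&\frac14&\frac1{16}&\frac1{16}&\frac1{16}&0\\
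(1,0,0)&6&2&2&0&2&0&0&0\\
(1,1,1)&10&6&6&4&6&4&4&-2\\
(1,1,0)&15&8&8&4&8&4&0&6\\
(\frac32,\frac12,\frac12)&20&13&\frac{85}4&\frac{21}4&\frac{733}{16}&\frac{93}{16}&\frac{29}{16}&4\\
(2,0,0)&20&16&40&4&136&4&0&2\\
(3,0,0)&50&70&310&40&1990&88&8&-140
\end{array}
\]
These eight conditions have rank seven, and their solution is
\[
6g_2-g_1=-\tfrac12M_2+\tfrac23M_4+2M_{22}-\tfrac16M_6-\tfrac12M_{42}-2M_{222}.
\]
Combining the two tests,
\begin{align}
g_1&=\tfrac15M_2-\tfrac16M_4-\tfrac12M_{22}-\tfrac1{30}M_6+\tfrac12M_{42}-M_{222},\nonumber\\
g_2&=-\tfrac1{20}M_2+\tfrac1{12}M_4+\tfrac14M_{22}-\tfrac1{30}M_6-\tfrac12M_{222}.
\end{align}
Substituting into \eqref{b46} and forming $\nu b_6+\frac13\nu(\nu^2-1)b_4$ gives \eqref{bT}, \eqref{g1} and \eqref{g2}.

\section{The anomaly coefficients as polynomials in $l$}

By Weyl's formula, the parity-even part of $\chi_h$ is $\det[\cosh l_ix_j]/\det[\cosh(3-i)x_j]$. Expanding it to sixth order expresses the moments through
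\[
M_0=\tfrac1{12}\prod_{i<j}(l_i^2-l_j^2)
\]
and the elementary symmetric polynomials $L_1,L_2,L_3$ of $l_1^2,l_2^2,l_3^2$. Eqs.~\eqref{a}--\eqref{g2} and \eqref{Om} become
\begin{align*}
a&=-\frac{M_0}{34560}\Big(\frac{\nu^7}7-\frac{L_1\nu^5}5+\frac{L_2\nu^3}3-L_3\nu\Big),\\
\beta&=\frac{M_0\,\nu^3}{30240}\big(9L_1^2+5L_2-168L_1+651\big)\\
&\quad-\frac{M_0\,\nu}{50400}\big(L_1^3+8L_1L_2+61L_3-30L_1^2-110L_2+217L_1\big),\\
\gamma_1&=\frac{M_0\,\nu}{226800}\big(10-2L_1^3+19L_1L_2-437L_3\big),\qquad
\gamma_2=\frac{\gamma_1}2+\frac{M_0\,\nu}{15120}-\frac{\nu\,\Omega}{360},\\
\Omega&=\frac{M_0}{420}\big(4L_1^3+7L_1L_2-11L_3-135L_1^2-75L_2+1302L_1-3475\big).
\end{align*}

\end{document}
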